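# The $L^p$ boundedness of the wave operators on quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the wave operators of the Kirchhoff Laplacian on a finite metric graph with leads are bounded in $L^p$. For arbitrary edge lengths we prove that boundedness for one $p>2$, boundedness for all $1<p<\infty$, the $L^1$–$L^\infty$ dispersive estimate, and the existence of a strip free of resonances are equivalent. For rationally independent lengths we find the exact set of exponents. It is $(1,\infty)$, $(1,2]$ or $\{2\}$, and it can be read from the combinatorial graph. The last case occurs for all graphs outside a short explicit list of families, and it is caused by Besicovitch sets. No integrable potential can enlarge the set of exponents. For almost all lengths the estimates are recovered with a finite loss of derivatives.

## 1. Introduction

Let $\Gamma$ be a connected metric graph with $N\ge1$ bounded edges and $n\ge 1$ half lines, called leads. We study the wave operators for the Schrödinger equation
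$$i\partial_tu=Hu,\qquad H=-\frac{d^2}{dx^2},\tag{1.1}$$
with the Kirchhoff conditions at every vertex $v$,
$$u\text{ is continuous at }v,\qquad\text{the outgoing derivatives of }u\text{ at }v\text{ add up to zero}.\tag{1.2}$$
We ask for which $p$ the wave operators are bounded in $L^p$. This question is tied, through the intertwining relations, to the dispersive estimate
$$\|e^{-itH}P_{\rm ac}(H)\|_{L^1(\Gamma)\to L^\infty(\Gamma)}\le C|t|^{-1/2},\tag{1.3}$$
which is the usual starting point for the nonlinear theory.

The $L^p$ theory of wave operators began with Yajima [24]. For the line see [21, 8, 10], and [13] for counterexamples at $p=1,\infty$. Weder [22] proved boundedness for all $1<p<\infty$ for matrix Schrödinger operators on the half line, with any selfadjoint boundary condition and a potential with finite first moment. His theorem settles the problem for star graphs, that is, for graphs without bounded edges.

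For graphs with bounded edges, (1.3) was proved by Banica and Ignat [3] on trees whose external edges are all infinite. Ali Mehmeti, Ammari and Nicaise proved it on the tadpole [1], and gave sufficient conditions that cover graphs with commensurable lengths [2]. To our knowledge neither question had been decided for general graphs.

We decide (1.3), and boundedness for $p>2$, for every graph and all lengths. For rationally independent lengths, and hence for almost all lengths, we decide boundedness for every $1<p<\infty$. The answer differs sharply from that for star graphs. For example, attach segments to a line so that all bounded edges have rationally independent lengths. With one segment the wave operators are bounded for all $1<p<\infty$. With two they are bounded exactly for $1<p\le2$, and with three or more only for $p=2$.

There are two obstructions. A resonance of width $\gamma$ turns an incoming wave train of length $1/\gamma$ into an amplitude $\gamma^{-1/2}$ on the bounded edges, and this excludes $p>2$. The obstruction for $p<2$ is geometric. The scattering matrix is the restriction, to a dense line, of a rational function on an $N$-dimensional torus. Near a narrow resonance this function acts as an average along a direction of $\mathbb R^N$, given by the distribution of a trapped state among the edges. When these directions fill a curve, Besicovitch sets destroy the $L^p$ bound.

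We use several known ideas. The amplitude formalism is that of [16, 17], and the flow on the torus goes back to Barra and Gaspard [4]. Absolutely convergent exponential series were used for (1.3) in [3]. The link between narrow resonances and compactly supported eigenfunctions, and the special role of trees with at most one vertex of degree one, are in [12, 7]. The Besicovitch argument is Fefferman's [11], including the lemma of Y. Meyer given there. Kenig and Tomas [15] applied it to rational multipliers. Our Proposition A.1 is close to a genericity theorem of Berkolaiko and Liu [5], and we prove it directly.

Section 2 fixes the notation. Sections 3 and 4 state the results for arbitrary and for rationally independent lengths. Section 5 contains the scattering theory and the proofs, and the Appendix treats the zeros of the secular determinant.

## 2. Notation

Loops and multiple edges are allowed. The degree of a vertex counts the leads, and counts loops twice. Vertices of degree two can be erased, and we assume that there are none. A vertex of degree one, and its edge, are called *pendant*. A *cycle* is a simple closed path, and a loop is a cycle with one edge. We write $\Gamma_0$ for the union of the bounded edges and $\ell=(\ell_e)\in(0,\infty)^N$ for their lengths. The dagger denotes the adjoint.

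We denote by $\hat g=\mathcal Fg$ the unitary Fourier transform, by $F_0$ the unitary cosine transform on $\mathbb R^+$, and by $\mathcal E$ the even extension from $\mathbb R^+$ to $\mathbb R$. We put ${\rm Op}(m)=\mathcal F^{-1}m\mathcal F$ and $\Pi_\pm={\rm Op}(\chi_{\mathbb R^\pm})$. The algebra of $L^p$ multipliers on $\mathbb R^d$ is $M_p(\mathbb R^d)$. Its norm is invariant under invertible affine changes of variable and lower semicontinuous under bounded almost everywhere convergence. We use the following facts, for $1<p<\infty$.

**(F1)** If $|\partial^\alpha m(\xi)|\le K\prod_j|\xi_j|^{-\alpha_j}$ off the coordinate hyperplanes for $|\alpha|\le d$, then $\|m\|_{M_p}\le C_pK$. This is the Marcinkiewicz theorem [18, Ch. IV].

**(F2)** If $m\in M_p(\mathbb R^N)$ is supported in a ball of radius one, its $2\pi\mathbb Z^N$-periodization $\tilde m$ belongs to $M_p(\mathbb R^N)$ [14]. If $\tilde m$ is continuous at $k\ell$ for almost every $k\in\mathbb R$, then $k\mapsto\tilde m(k\ell)$ belongs to $M_p(\mathbb R)$, by the restriction theorem of [9] applied to mollifications of $\tilde m$. Both norms are at most $C\|m\|_{M_p}$.

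**(F3)** For every $\varepsilon>0$ there are finitely many rectangles $R_j\subset\mathbb R^2$, with long side of length one in a unit direction $\omega_j$, such that $\sum|R_j|=1$, $|\bigcup R_j|<\varepsilon$, and the translates $R_j-2\omega_j$ are pairwise disjoint [19, Ch. X, §1].

## 3. The wave operators for arbitrary lengths

Let $H$ be the selfadjoint operator in $L^2(\Gamma)$ defined by (1.1), (1.2). As in [22], let $H_0$ be the Neumann Laplacian in $L^2(\mathbb R^+,\mathbb C^n)$. Let $J$ identify this space with the functions on $\Gamma$ that vanish on $\Gamma_0$. The wave operators are
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}Je^{-itH_0}.$$
They exist and are complete, because decoupling the edges changes the resolvent by an operator of finite rank [23, Ch. 6].

We denote by $\mathcal P(H)$ the set of $p\in(1,\infty)$ such that $\|W_\pm f\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$. Complex conjugation exchanges $W_+$ and $W_-$, so this set does not depend on the sign.

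A *resonance* is a number $k$ with $\operatorname{Im}k<0$ for which $-\psi''=k^2\psi$ has a nonzero solution that satisfies (1.2) and is a multiple of $e^{ikx}$ on each lead. The physical solution $\Psi(k,x)$ is defined in Section 5.1.

**THEOREM 3.1.** *The following statements are equivalent.*

- (a) *$\mathcal P(H)$ contains some $p>2$.*
- (b) *$\mathcal P(H)=(1,\infty)$.*
- (c) *The dispersive estimate (1.3) holds for all $t\ne0$.*
- (d) *$\Psi(k,x)$ is bounded for $k\in\mathbb R$, $x\in\Gamma$.*
- (e) *For some $\delta>0$ there are no resonances with $-\delta<\operatorname{Im}k<0$.*

Statement (e) holds if the lengths are commensurable, since the set of resonances is then periodic.

For a real $V\in L^1(\Gamma)$ let $H_V$ be the form sum $H+V$. Its wave operators also exist and are complete, by the trace class theory. The next theorem shows that a potential never repairs a failure of the estimates.

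**THEOREM 3.2.** *For every real $V\in L^1(\Gamma)$ we have $\mathcal P(H_V)\subset\mathcal P(H)$. If $H_V$ satisfies (1.3), so does $H$.*

## 4. The wave operators for rationally independent lengths

Delete the leads of $\Gamma$. Then delete, one at a time and for as long as possible, an edge with an endpoint that has degree one in the current graph but is not pendant in $\Gamma$. The remaining edges form the *trap* $\Gamma_{\rm tr}$.

The trap is empty exactly when $\Gamma$ is a tree with at most one pendant vertex. Otherwise it is connected, it contains all the cycles, and its vertices of degree one are the pendant vertices of $\Gamma$. A vertex of $\Gamma_{\rm tr}$ is *exposed* if it meets a lead or a deleted edge. Every vertex of degree two in $\Gamma_{\rm tr}$ is exposed. We divide the graphs into three classes.

- **Class 1.** The trap is empty or is a single loop.
- **Class 2.** The trap is not a single loop, all its branch points are exposed, and it is homeomorphic to one of the following: a segment, a circle, a lollipop (a circle with a segment attached), a dumbbell (two circles joined by a segment), or a figure eight.
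- **Class 3.** All other graphs.

**THEOREM 4.1.** *Suppose that the $\ell_e$ are linearly independent over $\mathbb Q$. Then*
$$\mathcal P(H)=\begin{cases}(1,\infty)&\text{in class 1},\\ (1,2]&\text{in class 2},\\ \{2\}&\text{in class 3},\end{cases}$$
*and (1.3) holds if and only if $\Gamma$ is in class 1. For arbitrary lengths, $\mathcal P(H)=(1,\infty)$ in class 1 and $\mathcal P(H)\supset(1,2]$ in class 2.*

**THEOREM 4.2.** *For each graph there is an $s\ge0$ with the following property. For almost every $\ell$, the operators $W_\pm(I+H_0)^{-s}$ are bounded in $L^p$ for all $1<p<\infty$, and*
$$\|e^{-itH}(I+H)^{-s}P_{\rm ac}(H)\|_{L^1\to L^\infty}\le C_\ell|t|^{-1/2}.$$

**REMARK 4.3.** The trees of [3] and the tadpole are in class 1. A ring with leads at two or more points is in class 2. A graph is in class 3 as soon as two cycles share an edge, or the number of independent cycles plus the number of pendant vertices is at least three. We do not treat $p=1,\infty$, nor positive results with a potential. We also leave open the range $p<2$ for graphs of class 3 with rationally dependent lengths for which (e) fails.

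## 5. Scattering theory and the proofs of the theorems

### 5.1. Scattering theory on the graph

Each bounded edge $e$ has two orientations $b,\bar b$. Measuring $x$ along $b$, we write a solution of $-\psi''=k^2\psi$ as
$$\psi=a_be^{ikx}+a_{\bar b}e^{ik(\ell_e-x)}\ \text{ on }e,\qquad\psi=c_je^{-ikx}+c_j'e^{ikx}\ \text{ on the }j\text{th lead}.\tag{5.1}$$
By (1.2), the amplitude that leaves a vertex $v$ along an edge equals $2/\deg v$ times the sum of all the arriving amplitudes, minus the amplitude that arrives along that edge. For $\theta\in\mathbb C^N$ let $Z=Z(\theta)$ be the diagonal matrix with entry $e^{i\theta_e}$ in the places $b$ and $\bar b$. With $\theta=k\ell$ the vertex conditions become
$$\binom a{c'}=\sigma\binom{Za}c,\qquad\sigma=\begin{pmatrix}A&B\\ G&D\end{pmatrix},\tag{5.2}$$
where $\sigma$ is a constant real orthogonal matrix.

Let $\mathcal A\subset\mathbb C^{2N}$ be the subspace where $a_b=a_{\bar b}$ on every loop. This condition says that $\psi$ is symmetric about the midpoint of each loop. The matrix $Z$ preserves $\mathcal A$, and $\sigma$ preserves $\mathcal A\oplus\mathbb C^n$. The orthogonal complement produces only eigenfunctions supported on loops. **From now on we restrict $A,B,G,Z$ to $\mathcal A$.** We define
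$$q(\theta)=\det(I-AZ),\qquad a(\theta)=(I-AZ)^{-1}B,\qquad S(\theta)=D+GZa(\theta),$$
and we write $q_\ell(k)=q(k\ell)$, and similarly $a_\ell$ and $S_\ell$.

The resonances are the zeros of $q_\ell$ in the lower half plane. If all $\operatorname{Im}\theta_e>0$, then $q(\theta)\neq0$, and $a,S$ are absolutely convergent power series in the variables $e^{i\theta_e}$. The *physical solution* $\Psi(k,x)$ is the row vector such that $\Psi(k,\cdot)c$ is the solution (5.1) with $a=a_\ell(k)c$ and $c'=S_\ell(k)c$.

The unitarity of $\sigma$ gives
$$I-S^\dagger S=a^\dagger(I-Z^\dagger Z)a.\tag{5.3}$$
For real $\theta$, put $U=\sigma\operatorname{diag}(Z,I)$ and $\Pi=\operatorname{diag}(I,0)$. Then $\det(U-\Pi)=\det U\det(I-U^\dagger\Pi)$. Applying Schur's formula on the left and continuing analytically, we get
$$\det S(\theta)=\pm\det Z(\theta)\,\overline{q(\bar\theta)}\big/q(\theta).\tag{5.4}$$

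For $\operatorname{Im}k>0$ put $X=AZ(k\ell)$. Since $I-XX^\dagger\ge BB^\dagger$,
$$\operatorname{Re}\operatorname{tr}\,(I+X)(I-X)^{-1}=\operatorname{tr}\,(I-X)^{-1}(I-XX^\dagger)(I-X^\dagger)^{-1}\ge\operatorname{tr}a_\ell a_\ell^\dagger.$$
Thus $|a_\ell|^2$ has a harmonic majorant, and $a_\ell(k)/(k+i)$ belongs to the Hardy space $H^2$. In particular $a_\ell$ has no real poles. Moreover $a_\ell$, and $\Psi(\cdot,x)$ for $x\in\Gamma_0$, are the Poisson integrals of their boundary values.

Letting $\operatorname{Im}k\downarrow0$ in (5.3), we obtain the Wigner–Smith formula
$$\frac d{dk}\arg\det S_\ell(k)=\sum_b\ell_b|a_{\ell,b}(k)|^2,\qquad k\in\mathbb R,\tag{5.5}$$
where the $a_{\ell,b}$ are the rows of $a_\ell$. The uniqueness of the solution with given incoming amplitudes, and the reality of $\sigma$, give
$$\Psi(k,\cdot)=\Psi(-k,\cdot)S_\ell(k),\qquad\Psi(-k,\cdot)=\overline{\Psi(k,\cdot)}\quad(k\in\mathbb R).\tag{5.6}$$

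If $F_0f\in C_0^\infty(\mathbb R^+)$, the function $(2\pi)^{-1/2}\int_0^\infty e^{-itk^2}\Psi(k,\cdot)F_0f(k)\,dk$ solves (1.1). By nonstationary phase it is asymptotic to $Je^{-itH_0}f$ as $t\to-\infty$. Hence
$$W_-=\mathbf W\Pi_+\mathcal E,\qquad\mathbf Wg(x):=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\Psi(k,x)\hat g(k)\,dk.\tag{5.7}$$
Explicitly,
$$\mathbf Wg(x)=\begin{cases}g(-x)+{\rm Op}(S_\ell)g(x)&\text{on the leads},\\ {\rm Op}(a_{\ell,b})g(x)+{\rm Op}(a_{\ell,\bar b})g(\ell_e-x)&\text{on }e.\end{cases}\tag{5.8}$$
By completeness and (5.6), the kernel of $e^{-itH}P_{\rm ac}(H)$ is the oscillatory integral
$$\frac1{4\pi}\int_{\mathbb R}e^{-itk^2}\Psi(k,x)\Psi(k,y)^\dagger\,dk.\tag{5.9}$$

**PROPOSITION 5.1.** *For $1<p<\infty$, we have $p\in\mathcal P(H)$ if and only if $\mathbf W$ is bounded from $L^p(\mathbb R,\mathbb C^n)$ to $L^p(\Gamma)$. In that case the entries of $S_\ell$ belong to $M_p(\mathbb R)$.*

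*Proof:* The projections $\Pi_\pm$ are bounded in $L^p$, so one implication follows from (5.7). Conversely, $\Pi_+g=\Pi_+\mathcal Ef$ with $f(x)=\Pi_+g(x)+\Pi_+g(-x)$. Thus $\mathbf W\Pi_+$ is bounded if $W_-$ is. So is $\mathbf W\Pi_-$, by (5.6). Finally, (5.8) shows that $\chi_{\mathbb R^+}{\rm Op}(S_\ell)$ is bounded, and translation invariance removes the cutoff. $\square$

### 5.2. Arbitrary lengths

For $|\operatorname{Re}k|\ge1$ and $0\le\operatorname{Im}k\le1$, the $L^2(\Gamma_0)$ norm of $\Psi(k,\cdot)$ is comparable to $|a_\ell(k)|$. For $|\operatorname{Re}k|\le1$ both are bounded. Hence (d) is equivalent to the boundedness of $a_\ell$ on $\mathbb R$.

*Proof of Theorem 3.1:* Clearly (b) implies (a).

(a) $\Rightarrow$ (e). Take $g(x)=e^{ik_0x-\eta|x|}c$ with $0<\eta\le1$. Then $\hat g$ is a multiple of the Poisson kernel, and $\mathbf Wg=\Psi(k_0+i\eta,\cdot)c$ on $\Gamma_0$. Proposition 5.1 gives $|a_\ell(k_0+i\eta)|\le C\eta^{-1/p}$. By (5.3),
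$$|I-S_\ell^\dagger S_\ell|\le C\eta^{1-2/p}\quad\text{at }k_0+i\eta.$$
So $\det S_\ell$ has no zeros in a strip above the real axis, and (e) follows from (5.4).

(e) $\Rightarrow$ (d). The function $q_\ell$ is bounded on horizontal strips and bounded below on $\operatorname{Im}k=1$. By Jensen's formula and [20, §3.9, Lemma $\alpha$], for real $k$ outside its zeros,
$$\frac{q_\ell'(k)}{q_\ell(k)}=\sum_j\frac1{k-k_j}+O(1).$$
Here the sum runs over a uniformly bounded number of zeros $k_j$. The real zeros do not contribute to the imaginary part, and each of the others contributes at most $1/\delta$. By (5.4) and (5.5), $a_\ell$ is bounded on $\mathbb R$.

(d) $\Rightarrow$ (b), (c). By the Poisson formula, $a_\ell$ is bounded in the upper half plane. By (5.3), $S_\ell(k)^{-1}$ is bounded for $0\le\operatorname{Im}k\le\delta$, for some $\delta>0$. The identity $\Psi(-k,\cdot)=\Psi(k,\cdot)S_\ell(k)^{-1}$ reads
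$$a_{\ell,\bar b}(-k)=e^{ik\ell_e}a_{\ell,b}(k)S_\ell(k)^{-1}.$$
So $a_\ell$ is holomorphic and bounded for $\operatorname{Im}k\ge-\delta$.

In the upper half plane $a_\ell(k)=\sum_\lambda\alpha_\lambda e^{ik\lambda}$, where $\lambda$ runs over the numbers $\mathbf n\cdot\ell$, $\mathbf n\in\mathbb Z_{\ge0}^N$. The coefficient $\alpha_\lambda$ is the mean value of $a_\ell(k)e^{-ik\lambda}$ on a horizontal line. Moving that line to $\operatorname{Im}k=-\delta$ gives $|\alpha_\lambda|\le Ce^{-\delta\lambda}$. The number of $\lambda\le L$ grows polynomially in $L$, so $\sum|\alpha_\lambda|<\infty$.

Therefore $a_\ell$ and $S_\ell$ are Fourier transforms of finite measures, and (5.8) gives (b). Also $\Psi(k,x)\Psi(k,y)^\dagger$ is the Fourier transform of a measure whose total variation is bounded uniformly in $x,y$. The Fresnel integral then bounds (5.9) by $C|t|^{-1/2}$.

(c) $\Rightarrow$ (d). Let $\varphi\in L^1\cap L^2$ and
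$$h(k):=F_0W_+^\dagger\varphi(k)=(2\pi)^{-1/2}\int_\Gamma\Psi(-k,x)^\dagger\varphi(x)\,dx.$$
By completeness, on the leads
$$e^{-itH}P_{\rm ac}(H)\varphi=(2it)^{-1/2}e^{ix^2/4t}h(x/2t)+o(1)\quad\text{in }L^2,\quad t\to\infty.$$
Thus (1.3) implies $|h(k)|\le C\|\varphi\|_1$ almost everywhere. Since $\Psi$ is continuous, it is bounded. $\square$

*Proof of Theorem 3.2:* Choose $k_j\to\infty$ with $e^{ik_j\ell_e}\to1$ for all $e$. Let $\Delta\subset\mathbb R$ be a finite union of compact intervals on which $q_\ell\ne0$ and $e^{ik\ell_e}\neq1$ for every loop $e$.

For $k\in k_j+\Delta$ and large $j$, the system (5.2) is uniformly solvable on all of $\mathbb C^{2N}$. The kernel of $R=(H-(k+i0)^2)^{-1}$ is therefore $O(1/k_j)$, uniformly on $\Gamma\times\Gamma$. So the Lippmann–Schwinger equation $\Psi_V=\Psi-RV\Psi_V$ is solved by its Born series, and $\Psi_V=\Psi+O(1/k_j)$ uniformly. At these energies the stationary theory of smooth perturbations [23, Chs. 4, 5] gives (5.7) for $H_V$, with $\Psi_V$ in place of $\Psi$.

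Let $p\in\mathcal P(H_V)$, let $\hat g$ be smooth with support in $\Delta$, and define $f_j$ by $F_0f_j=\hat g(\cdot-k_j)$. Then $\|f_j\|_p\le C\|g\|_p$. On an edge $e$, the image of $f_j$ under the wave operator of $H_V$ is
$$e^{ik_jx}\,{\rm Op}(a_{\ell,b})g(x)+e^{-ik_jx}\,{\rm Op}(a_{\ell,\bar b})g(\ell_e-x)+o(1),$$
uniformly in $x$. The analogous formula holds on the leads. Multiply by $e^{\mp ik_jx}$ and take weak limits on bounded intervals. It follows that each term in (5.8) has $L^p$ norm at most $C\|g\|_p$, with $C$ independent of $\Delta$. Such functions $g$ are dense in $L^2\cap L^p$, so $p\in\mathcal P(H)$.

If $H_V$ satisfies (1.3), the proof of (c) $\Rightarrow$ (d) shows that $|\Psi_V|\le C$ on $k_j+\Delta$, with $C$ independent of $j$ and $\Delta$. Letting $j\to\infty$ we find that $a_\ell$ is bounded, and Theorem 3.1 applies. $\square$

### 5.3. Trapped states

For $\theta\in\mathbb R^N$ let $K(\theta)=\ker(I-AZ(\theta))$, and let
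$$\Sigma=\{\theta\in\mathbb R^N:q(\theta)=0\}.$$
We prove in the Appendix that $\dim\Sigma\le N-2$.

The elements of $K(\theta)$ are called *trapped states*. If $a\in K(\theta)$, unitarity forces $GZa=0$. Give the edges positive lengths congruent to $\theta_e$ modulo $2\pi$. Then the trapped states are the solutions of $-\psi''=\psi$ that satisfy (1.2), vanish on the leads, and are symmetric on the loops. We identify $\psi$ with its amplitudes. For $\psi\ne0$ we define $\nu(\psi)\in\mathbb R^N$ by
$$\nu_e(\psi)=(|a_b|^2+|a_{\bar b}|^2)/|a|^2,\qquad\text{so that }\sum_e\nu_e=1.$$
The *support* of $\psi$ is the set of edges with $\nu_e\neq0$.

**PROPOSITION 5.2.** *Let $\theta$ be real, $a\in\mathcal A$, and $\varepsilon=|(I-AZ)a|+|GZa|$. Let $\psi$ have amplitudes $a$ on $\Gamma_0$ and vanish on the leads. Then $\psi$ satisfies (1.2) up to $O(\varepsilon)$, its amplitudes outside $\Gamma_{\rm tr}$ are $O(\varepsilon)$, and its limits at the exposed vertices are $O(\varepsilon)$. In particular, trapped states are supported in $\Gamma_{\rm tr}$ and vanish at the exposed vertices.*

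*Proof:* The first assertion follows from (5.2). Now follow the deletions that define $\Gamma_{\rm tr}$. When $e$ is deleted at its endpoint $v$, there is at least one other edge or lead at $v$, and by induction all of these have amplitudes $O(\varepsilon)$. By (1.2), the value and the derivative of $\psi|_e$ at $v$ are $O(\varepsilon)$, and so are its amplitudes. The last assertions follow from continuity at the vertices. $\square$

We next reduce $I-AZ$ near a point $\theta^0\in\Sigma$. Put $K=K(\theta^0)$, $\kappa=\dim K$, $r=\theta-\theta^0$ and $X_0=AZ(\theta^0)$. Let $P$ be the orthogonal projection onto $K$. Since $X_0$ is a contraction, $X_0^\dagger$ also fixes $K$. Unitarity then gives $PB=0$ and $GZ(\theta^0)P=0$.

In the decomposition $\mathcal A=K\oplus K^\perp$, the matrix $L=I-AZ(\theta)$ has the blocks
$$L_{11}=P(I-Z(r))P,\quad L_{12}=P(I-Z(r))P^\perp,\quad L_{21}=P^\perp X_0(I-Z(r))P,\tag{5.10}$$
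and a block $M=L_{22}$ that is invertible for small $r$. Put
$$d=L_{11}-L_{12}M^{-1}L_{21}.$$
Then $q=\det M\det d$. Writing $a=a_K+a_\perp$, we have
$$a_K=-d^{-1}L_{12}M^{-1}B,\qquad a_\perp=M^{-1}(B-L_{21}a_K),\tag{5.11}$$
$$S=D+GZ(\theta^0)(Z(r)-I)a_K+GZ(\theta)a_\perp.\tag{5.12}$$
For $u\in\mathbb C^N$ let $Q_u$ be the compression to $K$ of the diagonal matrix with entries $u_e$. Then $d=-iQ_r+O(|r|^2)$.

### 5.4. Unboundedness for $p<2$

Let $\mathcal N$ be the set of the vectors $\nu(\psi)$, where $\psi$ spans the kernel of $Q_u$ on $K(\theta^0)$ for some $\theta^0\in\Sigma$ and $u\in\mathbb R^N$. If $K(\theta^0)$ is spanned by one state $\psi$, then $\nu(\psi)\in\mathcal N$, as we see by taking $u=0$.

**PROPOSITION 5.3.** *Let $\nu\in\mathcal N$. For all small $\gamma>0$ there are points $\theta(\gamma)\in\mathbb R^N\setminus\Sigma$ such that, for every $\xi\in\mathbb R^N$,*
$$\lim_{\gamma\to0}\frac{\det S(\theta(\gamma)+\gamma\xi)}{\det S(\theta(\gamma))}=\frac{1+i\nu\cdot\xi}{1-i\nu\cdot\xi}.$$

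*Proof:* Let $\theta^0,u^0,\psi$ be as in the definition of $\mathcal N$. The function $\Phi(\tau,u)=\tau^{-\kappa}q(\theta^0+\tau u)$ is entire, and $\Phi(0,u)$ is a nonzero multiple of $\det Q_u$. Zero is a simple eigenvalue of the Hermitian operator $Q_{u^0}$, so
$$\Phi(0,u^0)=0,\qquad\nabla_u\Phi(0,u^0)=c\,\nu,\quad c\ne0.$$
Let $\mathbf 1=(1,\dots,1)$. Since $\nu\cdot\mathbf 1=1$, the equation $\Phi(\tau,u+\zeta\mathbf 1)=0$ has an analytic solution $\zeta(\tau,u)$ near $(0,u^0)$, with $\zeta(0,u^0)=0$.

If $\zeta$ were real for all real $(\tau,u)$, then $\Sigma$ would contain a hypersurface, contrary to Proposition A.1. So there is $w\in\mathbb R^N$ such that the analytic function
$$y(\tau)=-\operatorname{Im}\zeta(\tau,u^0+\tau w)$$
is not identically zero. As $q\ne0$ when all $\operatorname{Im}\theta_e>0$, we have $y(\tau)>0$ for small $\tau>0$.

Put $u(\tau)=u^0+\tau w+(\operatorname{Re}\zeta)\mathbf 1$, $\theta=\theta^0+\tau u(\tau)$ and $\gamma=\tau y(\tau)$. By continuity, $\gamma$ takes all small positive values as $\tau\downarrow0$. Since $\Phi(\tau,u(\tau)-iy\mathbf 1)=0$,
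$$q(\theta+\gamma\xi)=\tau^\kappa\Phi(\tau,u(\tau)+y\xi)=c\,\tau^\kappa y\,\big(\nu\cdot\xi+i+o(1)\big).$$
The result follows from (5.4). $\square$

**PROPOSITION 5.4.** *Suppose that the lengths are rationally independent and that $\mathcal N$ contains a nonconstant continuous curve. Then $\mathcal P(H)\cap(1,2)=\emptyset$.*

*Proof:* Suppose that $p\in\mathcal P(H)$ and $p<2$. By Proposition 5.1, $\det S_\ell\in M_p(\mathbb R)$. Let $M_0$ be its norm.

We first show that $\det S\in M_p(\mathbb R^N)$. For $\eta>0$, the Poisson average $\det S_\ell(k+i\eta)$ has multiplier norm at most $M_0$. Write
$$\det S(\theta+i\eta\ell)=\sum_{\mathbf n}m_{\mathbf n}e^{i\mathbf n\cdot\theta},\qquad\sum|m_{\mathbf n}|<\infty.$$
Then $g\mapsto\sum m_{\mathbf n}g(\cdot+\mathbf n\cdot\ell)$ has norm at most $M_0$ in $L^p(\mathbb R)$. Test it on finite sums $\sum c_{\mathbf n}\chi_{[0,\delta]}(\cdot-\mathbf n\cdot\ell)$. The points $\mathbf n\cdot\ell$ are distinct. Truncating the series and letting $\delta\to0$, we see that $c\mapsto\sum_{\mathbf n}m_{\mathbf n}c_{\cdot+\mathbf n}$ has norm at most $M_0$ in $\ell^p(\mathbb Z^N)$.

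Applying this bound on each coset of $\mathbb Z^N$ in $\mathbb R^N$ gives $\|\det S(\cdot+i\eta\ell)\|_{M_p(\mathbb R^N)}\le M_0$. Now let $\eta\to0$.

By the Marcinkiewicz–Zygmund theorem, ${\rm Op}(\det S)$ is bounded on $\ell^2$-valued $L^p$. Modulating each component, and dilating all of them by the same factor, we obtain
$$\Big\|\Big(\sum_j|{\rm Op}(m_j)h_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p\tag{5.13}$$
for $m_j(\xi)=\det S(\theta_j+\gamma\xi)$. The constant is independent of the points $\theta_j$ and of $\gamma$.

Given finitely many $\nu_j\in\mathcal N$, choose $\theta_j(\gamma)$ by Proposition 5.3 and let $\gamma\to0$. By Plancherel's theorem and Fatou's lemma, (5.13) holds for $m_j=2(1-i\nu_j\cdot\xi)^{-1}-1$ and $h_j\in L^2\cap L^p$. Hence it holds for the directional averages
$${\rm Op}\big((1-i\nu_j\cdot\xi)^{-1}\big)h(y)=\int_0^\infty e^{-t}h(y+t\nu_j)\,dt.\tag{5.14}$$

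Some coordinate $\nu_{e_0}$ fills an interval $I\subset[0,1]$ along the given curve. Put $\pi(y)=(\sum_ey_e,\,y_{e_0})$, so that $\pi(\mathcal N)\supset\{1\}\times I$. Take the rectangles of (F3), keep a subfamily whose directions lie in a short arc, and rotate. We may then assume that $\omega_j$ is a positive multiple of $\pi(\nu_j)$ with $\nu_j\in\mathcal N$, and that $c_I\le\sum|R_j|\le1$, with $c_I>0$ independent of $\varepsilon$.

Complete $\pi(y)$ to linear coordinates $(\pi(y),y')$. Let $h_j$ be the characteristic function of $\{\pi(y)\in R_j,\ |y'|\le R\}$, for a large fixed $R$. The average (5.14) of $h_j$ is bounded below by a positive constant on $\{\pi(y)\in R_j-2\omega_j,\ |y'|\le1\}$. These sets are disjoint. So (5.13) and Hölder's inequality give
$$c_I\le C\int_{\mathbb R^2}\Big(\sum_j\chi_{R_j}\Big)^{p/2}\le C\varepsilon^{1-p/2}.$$
This is false for small $\varepsilon$. $\square$

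We now construct trapped states. Take $\theta_e=\pi/2$ on the pendant edges and $\theta_e\in\{\pi,2\pi\}$ on the others. The values of a trapped state at the two ends of a non-pendant edge then agree up to sign. The state vanishes at a vertex with a lead, and hence at all non-pendant vertices. So $\psi=f_e\sin x$ on $e$, with $x$ measured from a non-pendant end, and $\nu_e$ is proportional to $|f_e|^2$.

The outgoing derivatives at the ends of a non-pendant edge are $(f_e,-f_e)$ if $\theta_e=2\pi$, and $(f_e,f_e)$ if $\theta_e=\pi$. The only constraints are (1.2) at the non-pendant vertices, and $f_e=0$ on loops with $\theta_e=2\pi$.

Call a set $F$ of edges *elementary* if the states that vanish outside $F$ are the multiples of one state with support $F$. We use two examples.

**(E1)** If $\theta_e=2\pi$ on all non-pendant edges, every cycle other than a loop is elementary.

**(E2)** Suppose that no two cycles share an edge. Then two cycles have at most one common vertex. Take $\theta_e=\pi$ on exactly one edge of each cycle, and $\theta_e=2\pi$ on the other non-pendant edges. Call the cycles and the pendant vertices *anchors*. Two anchors, together with a shortest path between them (possibly trivial), form an elementary set. Indeed, (1.2) determines the $f_e$ along the path, and along each cycle, from one coefficient each. A cycle with coefficient $f$ contributes $\pm2f$ to the sum of the derivatives at its junction, so there is exactly one solution up to a factor.

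In classes 2 and 3, either there is a cycle other than a loop, or all cycles are loops and there are two anchors. Therefore
$$\Sigma\ne\emptyset\quad\text{in classes 2 and 3}.\tag{5.15}$$

**PROPOSITION 5.5.** *In class 3 the set $\mathcal N$ contains a nonconstant continuous curve.*

*Proof: Case 1: two cycles share an edge, or there are at least three anchors.* In the first situation use (E1). If no two cycles share an edge, use (E2) for two pairs of anchors with one anchor in common. Either way we get, for one $\theta$, distinct elementary sets $F_1,F_2$ with a common edge $e_0$.

For positive weights $u_e$, $e\ne e_0$, minimize $\sum_{e\ne e_0}u_e|f_e|^2$ over the states with $f_{e_0}=1$. The minimizer $\psi_u$ is unique and continuous in $u$. Let $u_{e_0}$ be minus the minimum. Then $Q_u\ge0$ and its kernel is spanned by $\psi_u$, so $\nu(\psi_u)\in\mathcal N$.

Let $u_e\to\infty$ outside $F_j$, with $u_e=1$ on $F_j\setminus\{e_0\}$. Then $\psi_u$ tends to the state with support $F_j$. Since $F_1\ne F_2$, the continuous map $u\mapsto\nu(\psi_u)$ is not constant, and its domain is convex.

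In the remaining cases the trap is a lollipop, a dumbbell or a figure eight, and one of its branch points $v$ is not exposed. We construct states on the trap with its vertices of degree two erased. Afterwards we lengthen the edges by multiples of $2\pi$, if necessary, and put those vertices at zeros of the state. The extension by zero then satisfies (1.2) on $\Gamma$.

*Case 2: a lollipop or a dumbbell.* Give the cycle through $v$ the length $2\alpha$, $0<\alpha<\pi$, and measure $x$ from $v$. Put
$$\psi=\cos(x-\alpha)\ \text{ on the cycle},\qquad\psi=\cos\alpha\cos x-2\sin\alpha\sin x\ \text{ on the segment}.$$
In a lollipop, end the segment at a critical point of $\psi$. In a dumbbell, end it at a zero of $\psi$, give the second cycle the length $\pi$, and continue $\psi$ there by the multiple of $\sin x$ that satisfies (1.2).

On a cycle whose length is not in $2\pi\mathbb Z$, a solution with equal values at the two ends is symmetric. So any trapped state is a multiple of $\psi$ on the first cycle, and (1.2) determines it elsewhere. Thus $\dim K=1$ and $\nu(\psi)\in\mathcal N$. The vector $\nu(\psi)$ is continuous in $\alpha$, and the ratio of its entries on the segment and on the first cycle is $1+3\sin^2\alpha$.

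*Case 3: a figure eight.* Since $\Gamma$ has a lead and $v$ is not exposed, one of the cycles contains an exposed vertex. Give both cycles the length $2\pi$. Put $\psi=\cos(x-\alpha)/\cos\alpha$ on that cycle, with $0<\alpha<\pi/2$, and $\psi=\cos x$ on the other.

On each cycle a trapped state is a multiple of $\psi$, either because it vanishes at an exposed vertex or because it is symmetric on a loop. Continuity at $v$ gives $\dim K=1$. The ratio of the entries of $\nu(\psi)$ on the two cycles is $1/\cos^2\alpha$. $\square$

### 5.5. Boundedness for $p<2$

**PROPOSITION 5.6.** *In class 2 we have $(1,2)\subset\mathcal P(H)$, for arbitrary lengths.*

*Proof: Step 1. The trapped states.* Every non-pendant vertex of the trap is exposed. Let $e$ be an edge of the trap. With the notation of Proposition 5.2, the conditions at the two ends of $e$ give
$$|\phi_e(\theta_e)|\,(|a_b|+|a_{\bar b}|)\le C\varepsilon.\tag{5.16}$$
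Here $\phi_e(\theta_e)$ is $\cos\theta_e$ for a pendant edge, $\cos(\theta_e/2)$ for a loop, and $\sin\theta_e$ otherwise. In particular $\phi_e(\theta^0_e)=0$ on the support of any state in $K(\theta^0)$.

We claim that $K(\theta^0)$ has a basis with pairwise disjoint supports. A state vanishes at the non-pendant vertices, so on each cycle and on the segment it is determined by one coefficient. For a segment or a circle, this gives $\kappa\le1$.

In the other three cases, take first the states supported on a single cycle. After subtracting multiples of these, any state vanishes on the cycles that carry them. It is then determined by its coefficient on the segment or, in a figure eight, on the first cycle. Indeed, if that coefficient is zero, what remains on each cycle is itself a state, and so it is zero. This proves the claim.

Fix $\theta^0\in\Sigma$ and such an orthonormal basis $\psi_1,\dots,\psi_\kappa$, with supports $F_j$. Put
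$$r_j=(r_e)_{e\in F_j},\qquad s_j=\nu(\psi_j)\cdot r.$$
Let $r_j'$ be $r_j$ with one coordinate omitted. The $s_j$, the $r_j'$ and the $r_e$ with $e\notin\bigcup F_j$ are linear coordinates on $\mathbb R^N$. Put $\rho_j=(s_j^2+|r_j'|^4)^{1/4}$. For small $r$, $\rho_j^2$ is comparable to $|s_j|+|r_j|^2$.

The vectors $(I-Z(\pm r))\psi_j$ are combinations of the $r_e$, $e\in F_j$, with smooth coefficients. So (5.10) gives
$$d_{jl}=-i\delta_{jl}s_j+\sum_{e\in F_j,\ e'\in F_l}r_er_{e'}h_{ee'}(r),\qquad h_{ee'}\text{ smooth}.\tag{5.17}$$

*Step 2. A lower bound for $d$.* Let $y=\sum y_j\psi_j$ and $\beta=\sum|r_j||y_j|$. Put $a=y-M^{-1}L_{21}y$. Then $La=dy\in K$ and $|a-y|\le C\beta$. By unitarity,
$$2\operatorname{Re}\langle y,dy\rangle=2\operatorname{Re}\langle a,La\rangle=|La|^2+|GZa|^2\ge\varepsilon^2/2,$$
with $\varepsilon$ as in Proposition 5.2.

The zeros of $\phi_e$ are simple. So (5.16) gives $|r_e|(c|y_j|-C\beta)\le C\varepsilon$ for $e\in F_j$. Summing, we get $\beta\le C\varepsilon$ for small $r$. Hence
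$$\operatorname{Re}\langle y,dy\rangle\ge c\sum_j|r_j|^2|y_j|^2.\tag{5.18}$$

Suppose that all $\rho_j>0$. Put $\tilde d_{jl}=d_{jl}/(\rho_j\rho_l)$ and $t_j=|r_j|/\rho_j\le C$. For $\xi\in\mathbb C^\kappa$, (5.18) and (5.17) give
$$\sum_jt_j^2|\xi_j|^2\le C|\xi|\,|\tilde d\xi|,\qquad\frac{|s_j|}{\rho_j^2}|\xi_j|\le|\tilde d\xi|+C\sum_lt_l|\xi_l|.$$
Since $|s_j|\rho_j^{-2}+t_j\ge c$, it follows that $|\xi|\le C|\tilde d\xi|$. Therefore
$$|\det d|\ge c\prod_j\rho_j^2.\tag{5.19}$$

*Step 3. Symbol estimates.* For $\mu\in\mathbb Z^\kappa$ let $\mathfrak S(\mu)$ be the class of functions that, near $r=0$ and where all $\rho_j>0$, satisfy
$$|\partial^\alpha h|\le C_\alpha\prod_j\rho_j^{\mu_j-2\alpha(s_j)-\alpha(r_j')}.$$
Here $\alpha(s_j)$ and $\alpha(r_j')$ are the numbers of derivatives in $s_j$ and in $r_j'$. The orders add under multiplication.

Let $1_j$ be the $j$th unit vector. Smooth functions belong to $\mathfrak S(0)$, $r_e\in\mathfrak S(1_j)$ for $e\in F_j$, and $s_j\in\mathfrak S(2\cdot1_j)$. By (5.17), (5.19) and Cramer's rule, $(d^{-1})_{jl}\in\mathfrak S(-1_j-1_l)$. By (5.11) and (5.12),
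$$S\in\mathfrak S(0),\qquad a_\perp\in\mathfrak S(0),\qquad\langle\psi_j,a_K\rangle\in\mathfrak S(-1_j).$$

Take a finite partition of unity on the torus, with small supports. Outside $\Sigma$ the functions $a$ and $S$ are smooth. The sets $\{\rho_j=0\}$ lie in $\Sigma$, and $k\ell\in\Sigma$ only for a discrete set of $k$. By (F1) and (F2), every localized term of class $\mathfrak S(0)$ restricts to an element of $M_p(\mathbb R)$. In particular $S_\ell\in M_p(\mathbb R)$.

*Step 4. The bounded edges.* By (5.8), it remains to treat a localized term $h\in\mathfrak S(-1_j)$. Let $h_\ell$ be the restriction of its periodization to the line $k\ell$. We must show that ${\rm Op}(h_\ell)$ is bounded from $L^p(\mathbb R)$ to $L^p(I)$ for a bounded interval $I$.

Decompose $h=\sum_mh_m$ smoothly, with $\rho_j$ comparable to $2^{-m}$ on the support of $h_m$. Then $2^{-m}h_m\in\mathfrak S(0)$ uniformly in $m$, and so
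$$\|h_{m,\ell}\|_{M_p(\mathbb R)}\le C2^m.\tag{5.20}$$

Let $e^*$ be the coordinate omitted from $r_j$, and let $r^*=(r_e)_{e\ne e^*}$. Choose fixed cutoffs $\chi_1,\chi_2$ such that $\chi_1(4^ms_j)\chi_2(r^*)=1$ on the support of $h_m$. Write $\mathbf n\in\mathbb Z^N$ as $t\,\nu(\psi_j)+\mathbf n'$ with $\mathbf n'_{e^*}=0$. The Fourier coefficients of the periodization of $\chi_1(4^ms_j)\chi_2(r^*)$ are bounded by
$$C4^{-m}(1+4^{-m}|t|)^{-2}(1+|\mathbf n'|)^{-N-1}.$$
So its restriction to the line acts as convolution with a measure $\mu_m$ of total variation at most $C$, whose atoms lie at the points $-\mathbf n\cdot\ell$.

Since $\nu(\psi_j)\cdot\ell>0$, only boundedly many $\mathbf n$ have $\mathbf n'$ in a given unit cube and $\mathbf n\cdot\ell$ in a given unit interval. Hence $|\mu_m|(I-y)\le C4^{-m}$ for all $y$. By Hölder's inequality,
$$\int_I|\mu_m*g|^p\le C\int_{\mathbb R}|g(y)|^p\,|\mu_m|(I-y)\,dy\le C4^{-m}\|g\|_p^p.$$
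Since ${\rm Op}(h_{m,\ell})g=\mu_m*{\rm Op}(h_{m,\ell})g$, (5.20) gives
$$\|{\rm Op}(h_{m,\ell})g\|_{L^p(I)}\le C2^{m(1-2/p)}\|g\|_p.$$
These bounds are summable for $p<2$.

If $\hat g$ is smooth with compact support away from the zeros of $q_\ell$, only finitely many $m$ contribute. Such $g$ are dense in $L^2\cap L^p$. So $\mathbf W$ is bounded, and Proposition 5.1 applies. $\square$

### 5.6. Rationally independent lengths

*Proof of Theorem 4.1:* In class 1 there are no trapped states. This follows from Proposition 5.2 if the trap is empty. If it is a loop, a nonzero symmetric solution that vanishes at the vertex has equal nonzero outgoing derivatives there, contrary to (1.2). So $a$ is continuous on the torus, (d) holds for all lengths, and Theorem 3.1 applies.

Now let $\Gamma$ be in class 2 or 3, with rationally independent lengths. Suppose that (e) holds. By Kronecker's theorem, for each real $\theta$ the function $k\mapsto q(\theta+k\ell)$ is a locally uniform limit of real translates of $q_\ell$. It is not identically zero. By Hurwitz's theorem, all its zeros with $\operatorname{Im}k>-\delta$ are real.

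By (5.15) there is a point $\theta^0\in\Sigma$. For every real $\theta$ near $\theta^0$, the function $q(\theta+k\ell)$ has a zero near $k=0$, and this zero is real. So the projection of $\Sigma$ along $\ell$ has interior points, which contradicts Proposition A.1.

Thus (e) fails. By Theorem 3.1, (1.3) fails and $\mathcal P(H)\subset(1,2]$. Clearly $2\in\mathcal P(H)$. Proposition 5.6 completes the proof in class 2, and Propositions 5.4 and 5.5 complete it in class 3. $\square$

*Proof of Theorem 4.2:* If $\Sigma$ is empty, Theorem 3.1 applies and we can take $s=0$. Otherwise, by Proposition A.1, the $\delta$-neighborhood of the algebraic set $\Sigma$ in the torus has measure $O(\delta^2)$ [25, Ch. 5].

Let $\ell$ range over a bounded box, and sample $k\in[j,j+1]$ at spacing $j^{-2}$. We find that the set of $\ell$ with $\operatorname{dist}(k\ell,\Sigma)<j^{-2}$ for some $k\in[j,j+1]$ has measure $O(j^{-2})$. By the Borel–Cantelli lemma, for almost every $\ell$ we have $\operatorname{dist}(k\ell,\Sigma)\ge k^{-2}$ for all large $k$.

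The Łojasiewicz inequality [6, §2.6] gives $|q|\ge c\operatorname{dist}(\cdot,\Sigma)^m$, with $m$ depending only on the combinatorial graph. So $a_\ell$, $S_\ell$ and their derivatives grow at most like a fixed power of $|k|$. For a fixed large $s$, the functions $(1+k^2)^{-s/2}a_\ell$ and $(1+k^2)^{-s/2}S_\ell$ and their first derivatives belong to $L^2(\mathbb R)$. They are therefore Fourier transforms of integrable functions. Both conclusions now follow from (5.7)–(5.9), as in the proof of Theorem 3.1. $\square$

## Appendix A. The real zeros of the secular determinant

**PROPOSITION A.1.** *The set $\Sigma$ has dimension at most $N-2$.*

*Proof:* Modulo $2\pi\mathbb Z^N$, $\Sigma$ is a proper real algebraic subset of the torus, and so it is a finite union of analytic submanifolds [6]. Suppose that it contains a hypersurface $\Sigma'$. After shrinking $\Sigma'$, we may assume that $\dim K(\theta)$ is constant on it, and that there is an analytic family of unit vectors $\psi(\theta)\in K(\theta)$ with constant support $F$.

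Differentiate $(I-AZ)\psi=0$ along a tangent vector $u$, and pair the result with $\psi$, which is fixed by $(AZ)^\dagger$. We get $\nu(\psi)\cdot u=0$. Thus $\nu(\psi)$ is normal to $\Sigma'$.

Let $F'$ be a connected component of $F$. Since $\Gamma$ is connected and has a lead, some vertex $o$ of $F'$ meets a lead or an edge outside $F$. Then $\psi(o)=0$.

Suppose first that $F'$ consists of loops, and let $e\in F'$. Since $\psi$ is symmetric on $e$ and vanishes at $o$, we have $\theta_e\equiv\pi$ modulo $2\pi$ on $\Sigma'$. The normal $\nu(\psi)$ is then supported on $e$, so $F=\{e\}$. But $\sin x$ on this loop violates (1.2) at $o$.

Otherwise $F'$ contains an edge $e$ from $o$ to a vertex $v\ne o$. As $\nu_e\ne0$, the projection of $\Sigma'$ to the variables $\theta'=(\theta_f)_{f\ne e}$ contains an open set. Replace $e$ by two new leads, at $o$ and at $v$. Let $\varsigma(\theta')$ be the $2\times2$ block of the new scattering matrix that corresponds to these leads. It is a rational function of $z'=(e^{i\theta_f})_{f\ne e}$, holomorphic at $z'=0$.

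Normalize $\psi$ to be $e^{ix}-e^{-ix}$ on $e$, with $x$ measured from $o$, and put $z=e^{i\theta_e}$. Then $\psi$ gives a solution on the new graph that vanishes on the old leads. Its incoming amplitudes on the new leads are $(-1,z)$, and its outgoing amplitudes are $(1,-z^{-1})$. So, wherever the determinant of the new graph is nonzero,
$$z\varsigma_{ov}=1+\varsigma_{oo},\qquad-z^{-1}=-\varsigma_{vo}+z\varsigma_{vv}.$$
Eliminating $z$, we obtain
$$\varsigma_{ov}^2-\varsigma_{vo}\varsigma_{ov}(1+\varsigma_{oo})+\varsigma_{vv}(1+\varsigma_{oo})^2=0.$$
This rational identity holds on an open subset of the torus, and hence it holds at $z'=0$. There
$$\varsigma_{ov}=0,\qquad1+\varsigma_{oo}=\frac2{\deg o},\qquad\varsigma_{vv}=\frac2{\deg v}-1.$$
So $\deg v=2$, which we have excluded. $\square$
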